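# MARKOV JUMP PROCESSES FOR THE LÉVY–SCHRÖDINGER DYNAMICS AT FINITE AND INFINITE ENERGY

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct pure jump Markov processes with densities $|\psi|^2$, where $\psi$ solves a Schrödinger equation with a Lévy generator and an external potential. For every symmetric Lévy measure and every state of finite energy, nodes allowed, the known jump rates determine exactly one such process. For the Cauchy and relativistic Hamiltonians, in any dimension, no energy condition is needed. With a jump flux quadratic in $\psi$, there is exactly one process for every square integrable free state, and for every almost everywhere nonzero initial state in a potential. It depends continuously on the state in the $L^2$ norm.

Schrödinger's problem [1,2] asks for a Markov process joining two given densities. Garbaczewski [3] discussed its extension to Lévy noise and ended with a question: which processes carry the density $|\psi|^2$ of a pseudodifferential Schrödinger equation, possibly with external forces?

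For the Laplacian the answer is Nelson's diffusion [4]. Carlen [5] proved that it exists for states of finite energy, and the entropy method of [6] also needs a finite energy condition. For the relativistic Hamiltonian, De Angelis proposed a Markov jump process [7]. Garbaczewski, Klauder and Olkiewicz [8] disputed its Markov property in nonstationary situations. Stationary states were later treated with Dirichlet forms [9], and the Hamiltonian structure of smooth nonvanishing solutions is described in [10]. The nonlocal superposition principle [11] assumes growth bounds that the rates may violate near a node, and it gives neither uniqueness nor the Markov property.

We prove the counterpart of Carlen's theorem for all symmetric pure jump noises. For the two Hamiltonians singled out in [3], we then remove the finite energy assumption. We know of no earlier result of the latter kind.

Let $\nu$ be a symmetric Lévy measure on $\mathbb R^d$, and let
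$$F(p)=\int(1-\cos p\cdot h)\,\nu(dh).\tag{1}$$
Throughout, $y=x+h$ and $[f]=f(y)-f(x)$. The symbol $\iint$ means integration against $dx\,\nu(dh)$, which is invariant under $x\leftrightarrow y$. The quadratic form of $F(-i\nabla)$ is $\mathcal E(\phi)=\frac12\iint|[\phi]|^2$.

Let $V=V_+-V_-$, where $V_+$ is locally integrable and $V_-$ is form bounded relative to $\mathcal E$ with bound less than one. Let $H=F(-i\nabla)+V$ be the form sum. For $\|\psi_0\|=1$ and $0\le t\le T$, put $\psi_t=e^{-itH}\psi_0$ and $\rho_t=|\psi_t|^2$. We consider two cases.

**(A)** The measure $\nu$ is arbitrary and $\psi_0$ is in the form domain of $H$. Then $\sup_t\mathcal E(\psi_t)<\infty$.

**(B)** The state $\psi_0\in L^2$ is arbitrary and $\nu(dh)=\gamma(|h|)|h|^{-d-\alpha}dh$. Here $0<\alpha\le1$, and $\gamma\ge0$ is bounded, nonincreasing and positive near zero.

Case (B) with $\alpha=1$ contains $F_0(p)=|p|$, for which $\gamma$ is constant. It also contains $F_m(p)=\sqrt{p^2+m^2}-m$, for which $\gamma(r)$ is a multiple of the decreasing function $(mr)^{(d+1)/2}K_{(d+1)/2}(mr)$. In three dimensions both allow the potential $-Z/|x|$ with $Z<2/\pi$ [12].

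A flow of densities alone does not determine a process, so we also prescribe the flux of jumps. Put $a(x,y)=\operatorname{Im}\overline{\psi(x)}\psi(y)$ and
$$j^{\rm geo}=|\psi(x)\psi(y)|+a,\qquad j^{\rm ar}=\frac{\rho(x)+\rho(y)}2+a=\frac12|\psi(x)-i\psi(y)|^2 .\tag{2}$$
The first flux is that of [7,8], and its discrete version goes back to [13]. The second replaces a geometric mean by an arithmetic one. Where $\psi$ is smooth and nonzero, both give
$$j/\rho(x)=1+h\cdot(\operatorname{Re}+\operatorname{Im})(\nabla\psi/\psi)+O(|h|^2),$$
in which one recognizes Nelson's drift.

We call $j^{\rm geo}$ *admissible* always, and $j^{\rm ar}$ admissible when $\rho>0$ almost everywhere in space-time. For an admissible flux, the measure $dJ=j_t(x,y)\,dt\,dx\,\nu(dh)$ does not charge points where $\rho_t(x)\rho_t(y)=0$.

For a càdlàg path $X$, write $N(G)=\sum G(r,X_{r-},X_r)$, summed over the jump times. Let $\mathcal T$ be the class of real $C^2$ functions with bounded first and second derivatives. For $f\in\mathcal T$, let $S^\delta_t(f)$ be the sum of $f(X_r)-f(X_{r-})$ over the times $r\le t$ with $|\Delta X_r|>\delta$. A law $P$ on càdlàg paths *realizes* $j$ if the following conditions hold.

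(i) $X_t$ has density $\rho_t$ for every $t$.

(ii) If $G\ge0$ vanishes for $r\notin(s,t]$ and $Y\ge0$ is bounded, then
$$E[Y N(G)]=\int G\;E[Y|X_r=x]\,dJ\quad\text{for }Y\text{ determined by }(X_r)_{r\le s},\tag{3}$$
$$E[Y N(G)]=\int G\;E[Y|X_r=y]\,dJ\quad\text{for }Y\text{ determined by }(X_r)_{r\ge t}.\tag{4}$$

(iii) For $f\in\mathcal T$ and every $t$, $S_t^\delta(f)\to f(X_t)-f(X_0)$ in probability as $\delta\to0$.

Condition (ii) prescribes the forward rate $j/\rho(x)$ and the backward rate $j/\rho(y)$, relative to $\nu$. Condition (iii) says that all motion is by jumps. The Markov property is not assumed.

Let $W$ be the law of the free Lévy process (1) with initial density $\rho_0$. Write $\operatorname{Ent}$ for relative entropy, and put $\ell(q)=q\log q-q+1$.

**Theorem.**

*(a) In cases (A) and (B), every admissible flux has a realization.*

*(b) In case (A), $j^{\rm geo}$ has exactly one realization $P$. It is Markov, and*
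$$\operatorname{Ent}(P|W)=\int_0^T\!\!\iint\rho_t(x)\,\ell\Big(\frac{j_t^{\rm geo}(x,y)}{\rho_t(x)}\Big)dt\le8\int_0^T\mathcal E(\psi_t)\,dt.\tag{5}$$

*(c) In case (B), an admissible $j^{\rm ar}$ has exactly one realization. It is Markov. Among the states for which $j^{\rm ar}$ is admissible, $L^2$ convergence of $\psi_0$ implies weak convergence of the realization in the Skorokhod space.*

*(d) In case (B), $j^{\rm ar}$ is admissible for every $\psi_0$ if $V=0$, and for every $V$ if $\psi_0\neq0$ almost everywhere.*

We begin with the current carried by small jumps. For $0<\delta'<\delta\le1$, define
$$R_{\delta',\delta}\phi(x)=\int_{\delta'<|h|\le\delta}h\,\phi(x+h)\,\nu(dh),\qquad \sigma(\delta)^2=\int_{|h|\le\delta}|h|^2\nu(dh),$$
$$\chi(\delta)=\delta+\sigma(\delta)+\sup_{t,\delta'}\|R_{\delta',\delta}\psi_t\|.$$
Constants $C_f$ below depend on $f$ only through bounds on its first two derivatives.

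**Lemma 1.** *In both cases $\chi(\delta)\to0$ as $\delta\to0$, and for $f\in\mathcal T$,*
$$\Big\|\int_{\delta'<|h|\le\delta}[f]\,a_t\,\nu(dh)\Big\|_{L^1(dx)}\le C_f\,\chi(\delta).\tag{6}$$
*For $f=\kappa(z-\cdot)$ with $\nabla\kappa,\nabla^2\kappa\in L^1$, the same estimate holds in $L^1(dx\,dz)$, with a constant depending on $\kappa$. For bounded $f\in\mathcal T$, the function $\Lambda_tf=\lim_{\delta\to0}\int_{|h|>\delta}[f]a_t\,\nu(dh)$ therefore exists in $L^1$, and*
$$\int f\rho_t\,dx-\int f\rho_s\,dx=\int_s^t\!\!\int\Lambda_rf\,dx\,dr.\tag{7}$$

*Proof.* The Fourier multiplier of $R_{\delta',\delta}$ is $i\int_{\delta'<|h|\le\delta}h\sin(p\cdot h)\,\nu(dh)$. By Cauchy–Schwarz its squared modulus is at most $2\sigma(\delta)^2F(p)$. This gives $\chi\to0$ in case (A).

In case (B), polar coordinates reduce the multiplier to the integrals $\int_{\delta'}^\delta\sin(r\,p\cdot e)\gamma(r)r^{-\alpha}dr$ with $|e|=1$. They are uniformly bounded, trivially if $\alpha<1$ and by the second mean value theorem if $\alpha=1$. Hence
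$$\|R_{\delta',\delta}\|\le C\sup\gamma.\tag{8}$$
The multiplier is also at most $|p|\sigma(\delta)^2$. So the operators tend to zero uniformly on compact subsets of $L^2$, in particular on $\{\psi_t\}$.

Now expand $[f]$ by Taylor's formula with integral remainder. The linear term contributes $\nabla f\cdot\operatorname{Im}(\bar\psi R_{\delta',\delta}\psi)$. The remainder is controlled by $\iint_{|h|\le\delta}|h|^2|a|\le\sigma(\delta)^2$. This proves both versions of (6).

Multiplication by a bounded $f\in\mathcal T$ preserves the form domain. For $\psi_0\in D(H)$ we therefore have
$$\frac d{dt}\int f\rho\,dx=2\operatorname{Im}\langle f\psi,H\psi\rangle=\operatorname{Im}\iint\overline{[f\psi]}\,[\psi]=\iint[f]\,a .$$
The last expression is a quadratic form in $\psi$. It is bounded in the form norm because $|a|\le|\psi(x)|\,|[\psi]|$. In case (B) it is bounded in $L^2$, by (8) and the Taylor expansion. Approximation of $\psi_0$ gives (7). ∎

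For $G\in L^1(J)\cap L^2(J)$, let $\rho b$ and $\rho\hat b$ be the densities of the $(r,x)$ and $(r,y)$ marginals of $G\,dJ$. Given (i), conditions (3) and (4) say that
$$M_t=N(G1_{r\le t})-\int_0^tb_r(X_r)dr,\qquad \hat M_t=N(G1_{r>t})-\int_t^T\hat b_r(X_r)dr\tag{9}$$
are a forward and a backward martingale. Their compensators are continuous, so $EM_T^2=E\hat M_0^2=\int G^2dJ$. As in the Lyons–Zheng decomposition [14], we add the two representations:
$$2N(G1_{r\le t})=M_t+\hat M_0-\hat M_t+\int_0^t(b_r+\hat b_r)(X_r)\,dr .$$
Doob's inequality gives
$$E\sup_t|N(G1_{r\le t})|\le3\|G\|_{L^2(J)}+\tfrac12\|\rho(b+\hat b)\|_{L^1(dt\,dx)}.\tag{10}$$

Take $G=[f]1_{\delta'<|h|\le\delta}$. The symmetric part of $j$ cancels in $b+\hat b$, leaving $\rho(b+\hat b)=2\int G\,a\,\nu(dh)$. Also $\|G\|_{L^2(J)}\le C_f\sigma(\delta)$. By (6), conditions (i) and (ii) alone make $S^\delta(f)$ a Cauchy family for the norm $E\sup_t|\cdot|$. If (iii) holds too, then
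$$E\sup_t|f(X_t)-f(X_0)-S_t^\delta(f)|\le C_f\,\chi(\delta).\tag{11}$$

**Lemma 2.** *Let $j$ be admissible. Let $P^n$ satisfy (i) and (ii) for densities $\rho^n$ and flux measures $J^n$, and let (11) hold with a common bound tending to zero with $\delta$. Suppose that $\rho^n_t\to\rho_t$ in $L^1$ for each $t$, and that $J^n\to J$ in total variation on each set $\{|h|>\delta\}$. Then $(P^n)$ is tight, and every limit point realizes $j$.*

*Proof.* Continue the paths as constants after $T$. Let $\lambda^n$ and $\lambda$ be the total forward rates of jumps larger than $\delta$. Then $\rho^n\lambda^n\to\rho\lambda$ in $L^1(dt\,dx)$, and so
$$E^n\int_0^T(\lambda_t^n(X_t)-K)^+dt\longrightarrow\|\rho(\lambda-K)^+\|_1.\tag{12}$$
The limit tends to zero as $K\to\infty$. For stopping times $\tau_n$ and $0\le\zeta_n\le\zeta$, (11) with linear $f$ gives
$$\limsup_nP^n(|X_{\tau_n+\zeta_n}-X_{\tau_n}|>c)\le K\zeta+\|\rho(\lambda-K)^+\|_1+C\chi(\delta)/c .$$
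Choosing $\delta$, $K$ and $\zeta$ in this order makes the right side small. The variables $\sup_t|X_t|$ are tight as well, by (11) and the convergence of $\rho^n_0$ and $J^n$. These are the two conditions of Aldous's tightness criterion [15].

Let $P$ be a limit point. The $P$-probability of a jump larger than $\delta$ in an open time interval is at most the corresponding mass of $J$. Thus $P$ has no fixed discontinuities, and (i) follows.

For (ii), by a monotone class argument, it suffices to treat the following choices. The variable $Y$ is a bounded continuous function of finitely many positions. The function $G$ is $1_{(s,t]}(r)G_0(x,y)$, with $G_0$ bounded, continuous and zero for $|h|\le\delta$. Then $YN(G)$ is $P$-almost surely continuous. It is uniformly integrable under the $P^n$, by (9) and (12).

For the compensator, note that for bounded continuous $\tilde b$,
$$E^n\int_0^T|b_r^n-\tilde b_r|(X_r)\,dr\longrightarrow\|\rho(b-\tilde b)\|_1 ,$$
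and the limit can be made arbitrarily small. We may therefore pass to the limit in $E^n[YN(G)]=E^n[Y\int b_r^n(X_r)dr]$, which gives (3). The same argument with $\hat b$ gives (4).

Finally, if $\nu\{|h|=\delta\}=0$, then $S_t^\delta(f)$ is $P$-almost surely continuous. For these $\delta$, Fatou's lemma bounds $E|f(X_t)-f(X_0)-S_t^\delta(f)|$ by the common bound in (11). Since $S^\delta(f)$ is Cauchy, (iii) follows. ∎

*Proof of (a).* We mollify density and flux together, as in [16]. Let $\kappa_n$ be the Gaussian density of variance $1/n$, and put
$$\rho^n=\kappa_n*\rho,\qquad j^n(x,y)=\int\kappa_n(z)\,j(x-z,y-z)\,dz .$$
Apply (7) to $f=\kappa_n(x-\cdot)$ and split the jumps at a size $\delta_n$:
$$\partial_t\rho^n(x)=\int_{|h|>\delta_n}\big(j^n(y,x)-j^n(x,y)\big)\nu(dh)+e_t(x).$$
The small jump term $e_t$ is bounded and has integral zero. By Lemma 1 we can choose $\delta_n\le1/n$ so that $\|e_t\|_1\le1/n$ for all $t$. We absorb this term into additional jumps, setting
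$$dJ^n=j^n1_{|h|>\delta_n}\,dt\,dx\,\nu(dh)+\frac{e_t^-(x)\,e_t^+(y)}{\|e_t^+\|_1}\,dt\,dx\,dy ,$$
with $0/0=0$. Now $\rho^n$ solves the master equation with the finite flux $J^n$. Since $\rho^n$ is positive and continuous, the total jump rate is locally bounded.

Let $P^n$ be the minimal Markov jump process with these rates and initial density $\rho_0^n$. We use the nonexplosion argument of [17]. The density of $P^n$ is the minimal nonnegative solution of the integrated master equation, so it is at most $\rho^n$. The expected number of jumps is then at most the mass of $J^n$. Hence there is no explosion, and the density equals $\rho^n$.

Formula (3) holds by construction, and (4) follows from the strong Markov property at the jump times. To obtain (11) uniformly in $n$, apply (10) to $G=[f]1_{|h|\le\delta}$. The first part of $J^n$ contributes at most $C_f\chi(\delta)$, by (6) applied to translates of $f$. The second has mass at most $T/n$ and contributes at most $C_f\delta$. Clearly $\rho^n\to\rho$ and $J^n\to J$ as Lemma 2 requires, and that lemma supplies a realization. ∎

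*Proof of (b).* Write $q=j^{\rm geo}/\rho(x)$, and let $I$ be the integral in the middle of (5). With $w=\psi(y)/\psi(x)$ we have $q=|w|+\operatorname{Im}w$, so
$$\ell(q)\le(q-1)^2\le4|w-1|^2 .$$
This proves the inequality in (5).

Let $\mathcal P$ be the convex set of laws satisfying (i), (3) and (iii). We show that every $P\in\mathcal P$ has entropy $I$; compare [18].

Let $\mathcal G_\delta$ be generated by $X_0$ and the times and sizes of jumps larger than $\delta$. In its own filtration, with $X_0$ included, this marked point process has intensity $\bar q_t(h)\,dt\,\nu(dh)$. Here $\bar q$ is the conditional expectation of $q_t(X_{t-},X_{t-}+h)$ on the predictable field of that filtration. The likelihood formula for nonexplosive marked point processes [19] states that, on $\mathcal G_\delta$,
$$\frac{dP}{dW}=\prod_{|\Delta X_t|>\delta}\bar q_t(\Delta X_t)\;\exp\Big\{-\int_0^T\!\!\int_{|h|>\delta}(\bar q_t(h)-1)\,\nu(dh)\,dt\Big\}.$$
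The entropy on $\mathcal G_\delta$ is thus $E\int_0^T\int_{|h|>\delta}\ell(\bar q)\,\nu(dh)\,dt$, which is at most $I$ by Jensen's inequality. Condition (iii) for linear $f$ holds under both $P$ and $W$. So the fields $\mathcal G_\delta$ generate the path, up to sets null for both laws. Letting $\delta\to0$ gives $\operatorname{Ent}(P|W)\le I$.

Conversely, let $\varphi(t,x,y)$ be bounded and zero for small $|h|$. The variable
$$\exp\Big\{N(\varphi)-\int_0^T\!\!\int\big(e^{\varphi(t,X_t,X_t+h)}-1\big)\nu(dh)\,dt\Big\}$$
has $W$-mean one. The variational inequality for entropy gives
$$\operatorname{Ent}(P|W)\ge\int_0^T\!\!\iint\rho(x)\,(q\varphi-e^\varphi+1)\,dt .$$
Take for $\varphi$ the truncations of $\log q$ to $[-k,k]$, restricted to $|h|>1/k$. The right side increases to $I$.

Entropy is strictly convex where it is finite, and it is constant on $\mathcal P$. Hence $\mathcal P$ has only one element $P$.

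Fix $s$, and let $Q$ agree with $P$ on $[0,s]$ and on $[s,T]$, with the two pieces conditionally independent given $X_s$. It inherits (i) and (iii). It also inherits (3): on intervals after $s$, test with $Y=Y_1Y_2$, where $Y_1$ depends on the first piece and $Y_2$ on the second, and replace $Y_1$ by $E[Y_1|X_s]$. Thus $Q=P$, which is the Markov property. ∎

At infinite energy the bound (5) gives nothing, and we argue instead with the forward equation. In Lemmas 3–5 we assume (B) and that $j=j^{\rm ar}$ is admissible. Put
$$\mathcal D_t(u,v)=\iint\rho_t(x)[u][v],\qquad \mathcal D_t(u)=\mathcal D_t(u,u).$$
Let $\mathcal D^0_t$ be the same form with $|h|^{-d-\alpha}dh$ in place of $\nu$. Then
$$\mathcal D\le C\mathcal D^0,\qquad \mathcal D^0(u)\le C(\mathcal D(u)+\|u\|_\infty^2).$$

A bounded real measurable function $u_t(x)$ is a *solution on $[s,T]$* if $\int_s^T\mathcal D_t(u_t)dt<\infty$ and, for all bounded $f\in\mathcal T$ and $t\in[s,T]$,
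$$\int fu_t\rho_t\,dx=\int fu_s\rho_s\,dx+\int_s^t\Big\{-\tfrac12\mathcal D_r(u_r,f)+\int u_r\,\Lambda_rf\,dx\Big\}dr.\tag{13}$$
Solutions form a vector space, which contains the constants by (7).

**Lemma 3.** *If $P$ realizes $j$, and $Y$ is bounded and determined by $(X_r)_{r\le s}$, then $u_t(x)=E[Y|X_t=x]$ is a solution on $[s,T]$.*

*Proof.* Choose a jointly measurable version of $u$. Put $G=[u_r]1_{r>s,\,|h|>\delta}$, and let $\hat M$ be its backward martingale (9). By (3),
$$E[Y\hat M_s]=\int G\,u_r(x)\,dJ-\int G\,u_r(y)\,dJ=-\int G^2dJ .$$
Since $E\hat M_s^2=\int G^2dJ$, Cauchy–Schwarz gives $\int G^2dJ\le EY^2$. The antisymmetric part of $j$ contributes nothing to this integral. Letting $\delta\to0$ yields $\int_s^T\mathcal D_r(u_r)dr\le EY^2$.

By (11) and (3),
$$E[Y(f(X_t)-f(X_s))]=\lim_{\delta\to0}\int_s^t\!\!\iint_{|h|>\delta}u_r(x)\,j_r\,[f]\,dr .$$
Symmetrizing the term $(\rho(x)+\rho(y))/2$ in $j$ gives (13). ∎

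The next estimate is a weighted variant of Calderón's commutator bound [20]. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Lemma 4.** *Let $\alpha\le\beta<2\alpha$ and $\omega(x)=\langle x/\epsilon\rangle^{-d-\beta}$. For $\phi\in L^2$, with $C$ independent of $\epsilon,\delta>0$,*
$$\Big|\iint_{|h|>\delta}[\omega]\,\overline{\phi(x)}\phi(y)\Big|\le C\epsilon^{-\alpha}\int\omega|\phi|^2dx.\tag{14}$$

*Proof.* Scaling replaces $\gamma$ by $\gamma(\epsilon\,\cdot)$, which is monotone with the same supremum, and produces the factor $\epsilon^{-\alpha}$. So take $\epsilon=1$. We need an $L^2$ bound for the operator with kernel
$$\frac{[\omega]}{\sqrt{\omega(x)\omega(y)}}=2\sinh\big(\tfrac12[\log\omega]\big)$$
against $1_{|h|>\delta}\,\nu(dh)$.

For $|h|\le1$ the kernel is $\nabla\log\omega(x)\cdot h+O(|h|^2)$, and $\nabla\log\omega$ is bounded. Estimate (8) and Young's inequality handle this part.

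For $|h|>1$ and $\frac12\le\langle y\rangle/\langle x\rangle\le2$, the kernel is bounded, and Young's inequality applies again.

If $\langle y\rangle>2\langle x\rangle$, then $|h|\ge\langle y\rangle/2$. The kernel times the density of $\nu$ is then at most
$$C\langle x\rangle^{-(d+\beta)/2}\langle y\rangle^{(d+\beta)/2-d-\alpha}.$$
This is square integrable in $(x,y)$ because $0<\beta<2\alpha$. The remaining region is symmetric to this one. ∎

**Lemma 5.** *Every solution on $[s,T]$ satisfies, for every $t\in[s,T]$,*
$$\int u_t^2\rho_t\,dx+\int_s^t\mathcal D_r(u_r)\,dr=\int u_s^2\rho_s\,dx.\tag{15}$$

*Proof.* We regularize in the manner of DiPerna and Lions [21], using a kernel with two different tails. Let $\eta^{(\beta)}$ be the weight of Lemma 4, normalized to integral one. For $0<\theta<1$, set
$$\eta=\theta\eta^{(\alpha)}+(1-\theta)\eta^{(3\alpha/2)},\qquad k=\epsilon^{-\alpha}\eta,\qquad \eta_z=\eta(\cdot-z).$$
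With constants independent of $\theta$, we have $k(h)\le C|h|^{-d-\alpha}$, and $k(h)\to c\,\theta|h|^{-d-\alpha}$ as $\epsilon\to0$. At each time define
$$\mu=\eta*\rho,\qquad w=\frac{\eta*(u\rho)}{\mu},\qquad v=\eta*w,\qquad A(x)=\int k(x-z)\big(w(z)-u(x)\big)^2dz .$$
The number $w(z)$ minimizes $\int\eta_z\rho\,(u-\xi)^2dx$ over $\xi\in\mathbb R$. Replacing it by $u(z)$, we obtain for $B=\int\rho A\,dx$ the bound $B\le\int\!\int\rho(x)k(h)[u]^2\,dh\,dx$. Hence, at the times when $\mathcal D(u)<\infty$,
$$B\le C\mathcal D^0(u),\qquad\limsup_{\epsilon\to0}B\le c\,\theta\,\mathcal D^0(u).\tag{16}$$

Apply (13) and (7) to $f=\eta_z$. For each $z$, the functions $\mu w$ and $\mu$ are absolutely continuous in time, and $\mu$ is bounded away from zero. Their time derivatives are integrable in $(t,z)$, by Lemma 1 and the bound $\int|[\eta_z]|dz\le C_\epsilon\min(1,|h|)$. Since $|w|\le\|u\|_\infty$, the chain rule and Fubini's theorem give
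$$\frac d{dt}\int\mu w^2dz=-\mathcal D(u,v)+\Theta,\tag{17}$$
$$\Theta=\lim_{\delta\to0}\int dz\iint_{|h|>\delta}\big(2w(z)u(x)-w(z)^2\big)\,a\,[\eta_z].$$

Consider $\Theta$ first. The product $a[\eta_z]$ is symmetric in $x,y$, so $2u(x)$ may be replaced by $u(x)+u(y)$. With $w=w(z)$,
$$w\big(u(x)+u(y)\big)-w^2=u(x)u(y)-(u(x)-w)(u(y)-w).$$
The term $u(x)u(y)$ drops out because $\int[\eta_z]dz=0$. Setting $\phi_z=(u-w(z))\psi$, we are left with
$$\Theta=-\lim_{\delta\to0}\int dz\,\operatorname{Im}\iint_{|h|>\delta}[\eta_z]\,\overline{\phi_z(x)}\phi_z(y).$$
Apply Lemma 4 to each summand of $\eta_z$. This gives
$$|\Theta|\le CB,\tag{18}$$
with $C$ independent of $\theta$ and $\epsilon$.

Next we prove the pointwise bound
$$\int[v]^2|h|^{-d-\alpha}dh\le C_\theta A(x).\tag{19}$$
We use $[v]=\int[\eta_z]\,(w(z)-u(x))\,dz$. For $|h|\le\epsilon$ we have $|[\eta_z]|\le C|h|\epsilon^{-1}\eta_z(x)$, and therefore $[v]^2\le C|h|^2\epsilon^{\alpha-2}A(x)$. Integrating over $|h|\le\epsilon$ gives at most $CA(x)$.

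For $|h|>\epsilon$ we have $|h|^{-d-\alpha}\le C_\theta k(h)$, while Jensen's inequality gives
$$[v]^2\le2\int\big(\eta_z(x)+\eta_z(y)\big)\big(w(z)-u(x)\big)^2dz .$$
Moreover $\int k\,dh=\epsilon^{-\alpha}$ and $k*\eta\le C_\theta k$. The latter holds because $\eta$ is comparable to $\eta^{(\alpha)}$, and in $\eta*\eta(x)$ one of the two arguments has length at least $|x|/2$. This proves (19). Together with (16), it gives $\mathcal D(v)\le C_\theta\mathcal D^0(u)$.

Now let $\epsilon\to0$. At every time, $\mu\to\rho$ and $\mu w\to u\rho$ in $L^1$. Since $w$ is bounded, $\int\mu w^2dz\to\int u^2\rho\,dx$.

At almost every time, $\rho>0$ almost everywhere and $\mathcal D(u)<\infty$. At such times $w\to u$ and $v\to u$ in $L^1_{\rm loc}$. The increments $[v]$ are bounded in $L^2(\rho(x)\,dx\,\nu(dh))$, so they converge weakly to $[u]$. Thus $\mathcal D(u,v)\to\mathcal D(u)$, with the integrable majorant $C_\theta\mathcal D^0(u)$.

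Integrate (17) in time and use (16) and (18). The two sides of (15) then differ by at most $C\theta\int_s^t\mathcal D_r^0(u_r)dr$. Let $\theta\to0$. ∎

*Proof of (c).* By Lemma 5, a solution is determined by its initial value. Suppose two realizations agree at times $t_1<\dots<t_n$, and take $Y=\prod_if_i(X_{t_i})$ with bounded $f_i$. By Lemma 3, the two versions of $E[Y|X_t]$ are solutions with the same value at $t_n$. They agree at every later time. Induction from (i) shows that all finite-dimensional distributions coincide.

For bounded $Y$ determined by the path up to $s$, apply Lemma 3 to $Y-E[Y|X_s]$. The resulting solution vanishes at $s$, hence afterwards. For $t>s$ and bounded $f$, this says
$$E[Yf(X_t)]=E\big[E[Y|X_s]\,f(X_t)\big],$$
which is the Markov property.

If $\psi_0^n\to\psi_0$ in $L^2$, the union of the orbits over $[0,T]$ is relatively compact. The proof of Lemma 1 then gives a common $\chi$. The densities and fluxes converge as Lemma 2 requires, and uniqueness identifies the limit. ∎

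*Proof of (d).* We use analyticity in time, as in Hegerfeldt's argument [22]. Choose $c$ with $H+c\ge0$. The function $(t-i)^{-1}e^{-it(H+c)}\psi_0$ belongs to $L^2(\mathbb R\times\mathbb R^d)$, and its Fourier transform in $t$ is supported on a half-line. For almost every $x$ it is therefore a Hardy function of $t$. By the theorem of F. and M. Riesz, such a function is either zero or nonzero almost everywhere.

Let $\mathcal Z$ be the set of $x$ where it is zero. By continuity in $L^2$, $1_{\mathcal Z}\psi_t=0$ for all real $t$. If $\psi_0\ne0$ almost everywhere, $\mathcal Z$ is null.

If $V=0$, choose $g\in C_c^\infty$ with $g(H)\psi_0\ne0$. This function also vanishes on $\mathcal Z$. Since $F(p)\to\infty$ as $|p|\to\infty$, its Fourier transform has compact support, so it is real analytic. Again $\mathcal Z$ is null. ∎

Parts (b) and (c) both apply to the example $F=|p|$, $\psi_0\propto(1+x^2)^{-1}$, which was offered in [8] against the Markov property. Its density is therefore carried by Markov jump processes, one of them with the rates $j^{\rm geo}/\rho$. We do not claim that their transition probabilities have the factorized Feynman–Kac form sought there. Complex conjugation interchanges $j(x,y)$ and $j(y,x)$, so by uniqueness the time reversal of each process in (b) and (c) is the process of $\overline{\psi_{T-t}}$.

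At infinite energy, three questions remain open here. For $j^{\rm geo}$ we have proved existence only. The flux $j^{\rm ar}$ is not covered when a state in a potential vanishes on a space-time set of positive measure. For stable noise of index $\alpha>1$ the bound (8) fails, and our results require finite energy.
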